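\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand\R{\mathbb R}
\newcommand\M{\mathrm M}
\newcommand\Mc{\mathrm M^{\mathrm c}}
\newcommand\intd{\mathop{}\!\mathrm d}
\newcommand\loc{\mathrm{loc}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\var{var}
\DeclareMathOperator\Lip{Lip}

\title{Endpoint bounds for the second derivatives of the centered maximal function in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every dimension the total variation of the Hessian of the centered Hardy-Littlewood maximal function is at most a constant times that of the Hessian of the function, and that the same is true for the Laplacian. No symmetry or monotonicity is assumed. The one-dimensional case answers a question of Weigt, who showed that for the uncentered operator on the line this bound is false in general and true for radially decreasing functions. We also prove his radial bound with a constant less than \(1\), find the order of growth of the constant in his more general theorem, and show that the radial bound has no \(L^p\)-analogue for \(p>1\).
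\end{abstract}

\begingroup
\renewcommand\thefootnote{}\footnotetext{2020 \textit{Mathematics Subject Classification.} 42B25, 26B30, 46E35.\\ \textit{Key words and phrases.} maximal function, second derivative, bounded Hessian.}
\addtocounter{footnote}{-1}
\endgroup

\section{Introduction}

\subsection{Background}

\subsubsection{The first derivative}
The centered Hardy-Littlewood maximal function of \(f\in L^1_\loc(\R^d)\) is
\[
\Mc f(x)=\sup_{r>0}A_rf(x),\qquad A_rf(x)=\frac1{|B(x,r)|}\int_{B(x,r)}f(y)\intd y .
\]
For the uncentered maximal function \(\M f(x)\) the supremum runs over all balls that contain \(x\). As in \cite{Wei24} we average \(f\) rather than \(|f|\), and we recover the classical operator in Corollary~\ref{cor_classical}.

Kinnunen \cite{Kin97} proved that \(\|\nabla\Mc f\|_p\leq C_{p,d}\|\nabla f\|_p\) for \(p>1\), and Haj\l asz and Onninen \cite{HO04} asked about \(p=1\). On the line the endpoint bound is due to Tanaka \cite{Tan02} and Aldaz and P\'erez L\'azaro \cite{AP07} for \(\M\), and to Kurka \cite{Kur15} for \(\Mc\). Recent preprints address the endpoint bound for \(\Mc\) in the plane \cite{Ope26} and in all dimensions \(d\geq2\) \cite{Lon26}. See also \cite{CW26} for variation bounds for radial characteristic functions and \cite{LMP26} for the best constants for \(\M\) on the line. We do not use any of these results.

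\subsubsection{The progress so far on the second derivative}
A maximal function of a smooth function can have corners. Its second derivative is therefore at best a measure, and on the line the natural estimate is
\begin{equation}\label{eq_weigt}
\var((\M f)')\leq C\var(f').
\end{equation}
Weigt \cite[Theorem~1.1]{Wei24} showed that \eqref{eq_weigt}, and even its weak type version, fails among functions with a single local maximum. He proved \eqref{eq_weigt} with an unspecified constant for even functions that are nonincreasing on \((0,\infty)\), and more generally under a restriction on the maximizing intervals \cite[Theorems~1.2 and~1.3]{Wei24}. For characteristic functions on \(\mathbb Z\) the discrete analogue was proved by Temur \cite{Tem22}, and with the sharp constant by Liao, Madrid, Palsson and Weigt \cite{LMPW26}.

Weigt asked whether \eqref{eq_weigt} holds for \(\Mc\) \cite[Question~1.5]{Wei24}. This was left open even for radially decreasing functions, and we are not aware of any such bound for \(\Mc\) in any dimension. For the heat maximal function Carneiro and Svaiter \cite{CS13} obtained second order information of a different kind: it is subharmonic where it exceeds the function. This is false for \(\Mc f\), which can have strict local maxima there.

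\subsection{Definition of the variation}
Derivatives are taken in the sense of distributions. If a scalar or matrix valued distribution \(\mu\) is a finite measure then \(\|\mu\|\) denotes its total variation, and otherwise we set \(\|\mu\|=\infty\). Matrices carry the Hilbert-Schmidt norm. Thus \(\|\mu\|=\|\mu\|_1\) for integrable functions, and \(\var(f')=\|f''\|\) on the line. If \(\var(f')<\infty\) we identify \(f\) with its Lipschitz representative. We write \(a\lesssim b\) if \(a\leq Cb\) with \(C\) depending only on \(d\).

\subsection{Second derivatives}

\subsubsection{The centered maximal operator}
Our main result is that for \(\Mc\) the endpoint bound holds for all functions and in all dimensions.

\begin{theorem}\label{thm_main}
For every \(d\geq1\) there is a \(C_d\) such that all \(f\in L^1_\loc(\R^d)\) with \(\Mc f\in L^1_\loc(\R^d)\) satisfy
\begin{align}
\|\Delta\Mc f\|&\leq C_d\|\Delta f\|,\label{eq_laplace}\\
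\|\nabla^2\Mc f\|&\leq C_d\|\nabla^2f\|.\label{eq_hessian}
\end{align}
In particular, \(\var((\Mc f)')\leq C_1\var(f')\) for \(d=1\).
\end{theorem}

The local integrability of \(\Mc f\) is needed for the left hand sides to be defined. It holds if \(f\) is bounded from above or belongs to some \(L^p(\R^d)\) with \(p>1\). By Theorem~\ref{thm_main} the centered analogues of \cite[Theorems~1.2 and~1.3]{Wei24} hold without their hypotheses on the shape of \(f\), and the centered analogue of \cite[Theorem~1.1]{Wei24} is false. So for the second derivative the centered operator behaves better than the uncentered one.

\begin{corollary}\label{cor_classical}
If \(f\in W^{2,1}(\R^d)\) then \(\|\nabla^2\Mc|f|\|\lesssim\|\nabla^2f\|_1\) and \(\|\Delta\Mc|f|\|\lesssim\|\Delta f\|_1\).
\end{corollary}

\begin{proof}
By Sobolev embedding \(f\in L^p\) for some \(p>1\). It remains to recall the known bounds \(\|\nabla^2|f|\|\lesssim\|\nabla^2f\|_1\) and \(\|\Delta|f|\|\leq2\|\Delta f\|_1\), compare \cite{Sav96}. For \(f\in C_c^\infty\) and \(\theta(s)=\sqrt{s^2+\delta^2}\) we have
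\[
\nabla^2(\theta\circ f)=\theta'(f)\nabla^2f+\theta''(f)\nabla f\otimes\nabla f,
\qquad
\int\theta''(f)|\nabla f|^2=-\int\theta'(f)\Delta f\leq\|\Delta f\|_1 .
\]
Both bounds follow by letting \(\delta\to0\) and by density.
\end{proof}

The proof of Theorem~\ref{thm_main} starts from two facts about a maximizing ball \(B=B(x,r)\). First, \(\Delta f\) integrates to zero against \((r^2-|y-x|^2)_+\). Second, for every \(z\in\R^d\),
\[
\Delta\Mc f(x)\geq\frac1{r^2|B|}\int_B|y-z|^2\Delta f(y)\intd y .
\]
On a cube containing \(B\) we split \(\Delta f\) into a part of constant sign and pieces of mean zero. The first fact forces the part of constant sign to concentrate near \(\partial B\), and a mean zero piece matters only if \(\partial B\) passes through it. The main work is to choose \(z=z(x)\) so that these boundary terms are summable over all scales.

Several ingredients have precedents. The second fact replaces Weigt's formula for \((\M f)''\) \cite[Lemma~2.2]{Wei24}. Comparison with translated and dilated balls is used for the first derivative in \cite{Lui18,CW26}, and a summation over scales and positions is central in \cite{Kur15}. The concave function in Lemma~\ref{lem_sign} is related to the distance to a measure of \cite{CCM11}. We also use a variant of the heavy path decomposition \cite{ST83} and C\'ordoba's \(L^2\) argument \cite{Cor77}.

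\subsubsection{The uncentered maximal operator}
Comparison with dilated intervals also gives a short proof of Weigt's positive results, with better constants. On radially decreasing functions \(\M\) strictly diminishes the variation of the derivative.

\begin{theorem}\label{thm_radial}
Let \(f:\R\to\R\) be even and nonincreasing on \((0,\infty)\). Then \eqref{eq_weigt} holds with \(C=5-\sqrt2-4\log2<0.82\). If \(f\) is also bounded then it holds with \(C=2-2\log2<0.62\).
\end{theorem}

The next theorem concerns the class from \cite[Theorem~1.3]{Wei24}. There the hypothesis is displayed for \(x>0\) and used on both half-lines.

\begin{theorem}\label{thm_general}
For \(c>0\) let \(C(c)\) be the best constant in \eqref{eq_weigt} among all \(f:\R\to\R\) that are nondecreasing on \((-\infty,0)\), nonincreasing on \((0,\infty)\) and satisfy
\begin{equation}\label{eq_restricted}
\M f(x)=\sup_{0\leq\theta\leq c}\frac1{1+\theta}\int_{-\theta}^1f(sx)\intd s\qquad\text{for all }x\neq0 .
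\end{equation}
Then \((c-4)/3\leq C(c)\leq2(c+1)\).
\end{theorem}

\subsubsection{Other exponents}
Weigt also asked whether \(\|(\M f)''\|_p\leq C_p\|f''\|_p\) holds for some \(p>1\) if \(f\) is radially decreasing, and the same for \(\Mc\) \cite[Questions~1.4 and~1.5]{Wei24}. The answer is no.

\begin{theorem}\label{thm_corner}
There is an even \(f\in C_c^\infty(\R)\), nonincreasing on \((0,\infty)\), such that neither \(\M f\) nor \(\Mc f\) is everywhere differentiable. In particular neither belongs to \(W^{2,1}_\loc(\R)\).
\end{theorem}

Thus measures cannot be replaced by integrable functions in Theorem~\ref{thm_main}. We have not determined the best constants in Theorems~\ref{thm_main} and~\ref{thm_radial}. In the first assertion of the latter the best constant is at least \(\sqrt2-1\), as \(f(x)=-|x|\) shows. We also leave the following open.

\begin{question}
Let \(1<q<\infty\). Is the \(q\)-variation of \((\Mc f)'\) bounded by a constant times the \(q\)-variation of \(f'\)?
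\end{question}

We prove Theorem~\ref{thm_main} for smooth functions and bounded radii in Section~\ref{sec_smooth} and remove these restrictions in Section~\ref{sec_approx}. The remaining theorems are proved in Sections~\ref{sec_uncentered} and~\ref{sec_counter}.

\section{Proof assuming smoothness and bounded radii}\label{sec_smooth}

Throughout this section let \(\rho>1\) and \(f\in C^\infty(\R^d)\) with \(\mu:=\Delta f\in L^1(\R^d)\). Set
\[
u(x,r)=A_rf(x),\qquad v(x)=\max_{1/\rho\leq r\leq\rho}u(x,r).
\]
Let \(r(x)\) be the largest maximizing radius, which is a Borel function of \(x\), and put \(B_x=B(x,r(x))\). We fix a bounded Borel set \(X\subset\{x:1/\rho<r(x)<\rho\}\). No constant will depend on \(\rho\) or \(X\).

We also fix a radial \(\varphi\in C_c^\infty(B(0,1/2))\) with \(\varphi\geq0\) and \(\int\varphi=1\), and write \(\varphi_r=r^{-d}\varphi(\cdot/r)\). By \(\Gamma\) we denote the fundamental solution of \(\Delta\).

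\subsection{Pointwise lower bounds}
Locally, \(v\) is the sum of a convex function and a quadratic polynomial. By Alexandrov's theorem \cite[Sections~6.3 and~6.4]{EG15} the distribution \(\nabla^2v\) is a Radon measure with positive semidefinite singular part, and at almost every \(x\) the function \(v\) has a second order Taylor expansion whose Hessian \(H(x)\) is the density of \(\nabla^2v\).

Since \(\partial_ru(x,r)\) is the average of \(\nabla f(y)\cdot(y-x)/r\) over \(B(x,r)\), an integration by parts gives
\begin{equation}\label{eq_ur}
\partial_ru(x,r)=\frac1{2r|B(x,r)|}\int(r^2-|y-x|^2)_+\,\mu(y)\intd y .
\end{equation}
Consequently
\begin{equation}\label{eq_critical}
\int(r(x)^2-|y-x|^2)_+\,\mu(y)\intd y=0\qquad\text{for }x\in X.
\end{equation}
For \(x\in X\) and \(z\in\R^d\) define the matrix
\[
V(x,z)=\frac1{r(x)^2|B_x|}\int_{B_x}(y-z)\otimes(y-z)\,\mu(y)\intd y .
\]

\begin{lemma}\label{lem_pointwise}
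There is a matrix valued Lipschitz function \(K\) on \(\R^d\), vanishing outside \(B(0,1)\) and independent of \(f\), such that for almost every \(x\in X\) and all \(z\in\R^d\), with \(r=r(x)\),
\begin{align}
\operatorname{tr}H(x)&\geq\operatorname{tr}V(x,z),\label{eq_lowtrace}\\
H(x)&\geq V(x,z)+\varphi_r*\nabla^2f(x)+r^{-d}\int K\Bigl(\frac{y-x}r\Bigr)\mu(y)\intd y.\label{eq_lowhess}
\end{align}
\end{lemma}

\begin{proof}
Put \(e=(x-z)/r\) and \(n=n(y)=(y-x)/r\). Near \(h=0\) we have \(v(x+h)\geq u(x+h,r+e\cdot h)\), with equality at \(h=0\). Hence
\[
H(x)\geq\nabla_x^2u+e\otimes\nabla_x\partial_ru+\nabla_x\partial_ru\otimes e+e\otimes e\,\partial_r^2u .
\]
By \eqref{eq_ur} and \eqref{eq_critical}, at \((x,r)\) the derivatives \(\nabla_x\partial_ru\) and \(\partial_r^2u\) are the averages over \(B_x\) of \(n\mu\) and \(\mu\). Since \(e+n=(y-z)/r\) we obtain
\begin{equation}\label{eq_competitor}
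H(x)\geq V(x,z)+\frac1{|B_x|}\int_{B_x}\bigl(\nabla^2f-n\otimes n\,\mu\bigr).
\end{equation}
The last term has trace zero by \eqref{eq_critical}, which proves \eqref{eq_lowtrace}.

Let \(\omega=|B(0,1)|\) and \(\Theta=\Gamma*(1_{B(0,1)}/\omega-\varphi)\). By the mean value property \(\Theta\) vanishes outside \(B(0,1)\). It is \(C^1\), and inside the ball
\[
\nabla^2\Theta=\frac{I}{d\omega}-\nabla^2(\Gamma*\varphi).
\]
The right hand side is smooth on \(\R^d\). For \(|y|=1\) it equals \(I/(d\omega)-\nabla^2\Gamma(y)=y\otimes y/\omega\). Therefore
\[
K(y)=1_{B(0,1)}(y)\bigl(\nabla^2\Theta(y)-y\otimes y/\omega\bigr)
\]
is Lipschitz. Integration by parts gives
\[
\frac1{|B_x|}\int_{B_x}\nabla^2f-\varphi_r*\nabla^2f(x)=r^{-d}\int(\Delta\Theta)(n)\,\nabla^2f=r^{-d}\int(\nabla^2\Theta)(n)\,\mu ,
\]
and so \eqref{eq_competitor} is \eqref{eq_lowhess}.
\end{proof}

We now bound the integral over \(X\) of each of the three terms on the right hand side of \eqref{eq_lowhess}.

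\subsection{Decomposition of the Laplacian}
There are \(2^d\) dyadic grids such that every ball of radius \(r\) lies in a cube of side length at most \(12r\) from one of them, see \cite[proof of Theorem~1.10]{HP13}. After splitting \(X\) into \(2^d\) Borel sets we may work with a single grid. We then have a Borel partition \(X=\bigcup_RX_R\), indexed by dyadic cubes, such that
\[
B_x\subset R\quad\text{and}\quad\ell(R)\leq12r(x)\qquad\text{for }x\in X_R .
\]
Here \(\ell(R)\) is the side length of \(R\), and \(c_R\) will denote its center. Choose integers with \(2^{k_0}\leq1/\rho\) and \(2^{k_1}\geq12\rho\). Let \(\mathcal Q\) be the finite family of dyadic cubes of side length at least \(2^{k_0}\) that lie in a dyadic cube of side length \(2^{k_1}\) meeting \(X\). From now on all dyadic cubes are taken from \(\mathcal Q\). In particular the smallest cubes have no children.

We define functions \(\mu_Q,\sigma_Q,\nu_Q\), vanishing outside \(Q\), starting from the smallest cubes. For these let \(\mu_Q=\mu1_Q\). For any other cube let \(\mu_Q\) be the sum of \(\sigma_{Q'}\) over its children \(Q'\). If \(\int\mu_Q>0\) put
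\[
\sigma_Q=\frac{\int\mu_Q}{\int(\mu_Q)_+}(\mu_Q)_+ .
\]
If \(\int\mu_Q<0\) use the negative part of \(\mu_Q\) in the same way, and if \(\int\mu_Q=0\) put \(\sigma_Q=0\). Finally let \(\nu_Q=\mu_Q-\sigma_Q\). Then \(\sigma_Q\) has constant sign,
\[
\int\nu_Q=0,\qquad w(Q):=\|\nu_Q\|=\|\mu_Q\|-\|\sigma_Q\|,
\]
and for every cube \(R\),
\[
\mu1_R=\sigma_R+\nu^R,\qquad\text{where }\nu^R=\sum_{Q\subset R}\nu_Q .
\]
The sum of the \(w(Q)\) telescopes, so \(\sum_Qw(Q)\leq\|\mu\|\). Define
\[
\eps(R)=\sum_{Q\subset3R,\ \ell(Q)\leq\ell(R)}\Bigl(\frac{\ell(Q)}{\ell(R)}\Bigr)^{1/8}w(Q).
\]
A given \(Q\) appears for at most \(3^d\) cubes \(R\) of each size. Hence
\begin{equation}\label{eq_epssum}
\sum_R\eps(R)\lesssim\|\mu\|.
\end{equation}
Since each \(\nu_Q\) has mean zero, every Lipschitz function \(k\) satisfies
\begin{equation}\label{eq_lip}
\Bigl|\int k\,\nu^R\Bigr|\lesssim\Lip(k)\sum_{Q\subset R}\ell(Q)w(Q)\leq\Lip(k)\,\ell(R)\,\eps(R).
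\end{equation}
We apply this to the weight in \eqref{eq_critical}. Because \(\sigma_R\) has constant sign we get
\begin{equation}\label{eq_depth}
\int(r(x)^2-|y-x|^2)_+|\sigma_R(y)|\intd y\lesssim\ell(R)^2\eps(R)\qquad\text{for }x\in X_R .
\end{equation}

\begin{proposition}\label{prop_K}
We have
\[
\int_Xr(x)^{-d}\Bigl|\int K\Bigl(\frac{y-x}{r(x)}\Bigr)\mu(y)\intd y\Bigr|\intd x\lesssim\|\mu\| .
\]
\end{proposition}

\begin{proof}
Note that \(|K(y)|\lesssim(1-|y|^2)_+\). By \eqref{eq_lip} and \eqref{eq_depth} the integrand is \(\lesssim\eps(R)/|R|\) on \(X_R\). Now use \(X_R\subset R\) and \eqref{eq_epssum}.
\end{proof}

\subsection{The part of constant sign}
The next lemma chooses \(z(x)\) so that \(\sigma_R\) contributes little to \(V(x,z(x))\). It also ensures that \(z(x)\) is usually close to a prescribed point, here the origin, when the boundary of the ball passes near that point.

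\begin{lemma}\label{lem_sign}
Let \(R\ni0\) be a cube of side length \(1\), let \(Y\subset R\) and \(\tau:Y\to\R\) be Borel, and put \(D_x=\{y:\tau(x)+2x\cdot y-|y|^2>0\}\). Let \(\sigma\geq0\) be integrable and vanish outside \(R\), and assume that
\[
\int(\tau(x)+2x\cdot y-|y|^2)_+\,\sigma(y)\intd y\leq\eps\qquad\text{for all }x\in Y.
\]
Then there is a Borel map \(z:Y\to\R^d\) with \(|z|\leq\sqrt d\) such that
\begin{align}
\int_Y\int_{D_x}|y-z(x)|^2\sigma(y)\intd y\intd x&\lesssim\eps,\label{eq_sign1}\\
\int_{\{x\in Y:|\tau(x)|\leq t\}}|z(x)|^2\intd x&\lesssim\sqrt t\qquad\text{for all }t>0.\label{eq_sign2}
\end{align}
\end{lemma}

\begin{proof}
If \(\sigma=0\) almost everywhere take \(z=0\). Otherwise define for all \(x\in\R^d\)
\[
\Psi(x,s)=\int(s+2x\cdot y-|y|^2)_+\,\sigma(y)\intd y,\qquad\tau^*(x)=\max\{s:\Psi(x,s)\leq\eps\}.
\]
Since \(\Psi\) is convex, \(\tau^*\) is concave. Since \(|y|\leq\sqrt d\) on \(R\), it is \(2\sqrt d\)-Lipschitz. Moreover \(\tau\leq\tau^*\) on \(Y\).

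\paragraph{A Caccioppoli inequality.}
Let \(g\leq\tau^*\) be a difference of two concave functions with Lipschitz constants \(\lesssim1\). We claim that
\begin{equation}\label{eq_cacc}
\int_{\{x\in Y:\tau(x)\leq g(x)\}}\int_{D_x}\bigl|y+\tfrac12\nabla g(x)\bigr|^2\sigma(y)\intd y\intd x\lesssim\eps .
\end{equation}
Take a smooth \(\chi\) with \(1_R\leq\chi\leq1_{3R}\) and \(|\nabla\chi|\lesssim1\). For concave \(h\) we have \(\int\chi\intd|\Delta h|=\int\nabla\chi\cdot\nabla h\). Thus the measure \(m=|\nabla\chi|\intd x+\chi|\Delta g|\) has mass \(\lesssim1\). For \(y\in R\) let \(\phi_y(x)=g(x)+2x\cdot y-|y|^2\). Then \(\Delta\phi_y=\Delta g\) does not depend on \(y\). Testing this identity with the Lipschitz function \(\chi(\phi_y)_+\) gives
\[
\int_{\{\phi_y>0\}}\chi|\nabla g+2y|^2
=-\int(\phi_y)_+\nabla\chi\cdot\nabla\phi_y-\int\chi(\phi_y)_+\intd(\Delta g)
\lesssim\int(\phi_y)_+\intd m .
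\]
We integrate against \(\sigma(y)\intd y\). The right hand side becomes \(\int\Psi(x,g(x))\intd m(x)\lesssim\eps\). Since \(y\in D_x\) and \(\tau(x)\leq g(x)\) imply \(\phi_y(x)>0\), this proves \eqref{eq_cacc}.

\paragraph{The choice of \(z\).}
Let \(\theta(s)\) be \(s\) for \(s\leq0\), \(s^2/2\) for \(0\leq s\leq1\), and \(s-1/2\) for \(s\geq1\). Both \(\theta_1(s)=s+\min\{s,0\}\) and \(\theta_1-\theta\) are concave, nondecreasing and Lipschitz, and \(\theta(s)\leq s\). Hence \eqref{eq_cacc} applies to \(\tau^*\) and to \(\theta\circ\tau^*\). Put
\[
Y_0=\{x\in Y:\tau^*(x)>0,\ \tau(x)\leq\theta(\tau^*(x))\}.
\]
Let \(z=0\) on \(Y_0\) and where \(\tau^*\) is not differentiable, and \(z=-\frac12\nabla\tau^*\) elsewhere.

On \(Y\setminus Y_0\) the bound \eqref{eq_sign1} follows from \eqref{eq_cacc} with \(g=\tau^*\). On \(Y_0\) we use \(g=\theta\circ\tau^*\). There we have, almost everywhere,
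\[
|\nabla g|^2\lesssim\min\{\tau^*,1\}\leq2(\tau^*-\tau).
\]
Therefore
\[
|\nabla g(x)|^2\int_{D_x}\sigma\lesssim(\tau^*(x)-\tau(x))\int_{D_x}\sigma\leq\Psi(x,\tau^*(x))\leq\eps .
\]
Together with \eqref{eq_cacc} this gives \eqref{eq_sign1} on \(Y_0\).

For \eqref{eq_sign2} we may assume \(t\leq1/2\). Let \(x\in Y\setminus Y_0\) with \(|\tau(x)|\leq t\). Then \(\tau^*(x)\geq-t\), and either \(\tau^*(x)\leq0\) or \(\theta(\tau^*(x))<t\). In both cases \(|\tau^*(x)|\leq\sqrt{2t}\). Every line splits into at most two intervals on which \(\tau^*\) is monotone. By Fubini's theorem
\[
\int_{R\cap\{|\tau^*|\leq\sqrt{2t}\}}|\partial_i\tau^*|\leq4\sqrt{2t}\qquad\text{for }i=1,\ldots,d,
\]
and \eqref{eq_sign2} follows because \(z\) is bounded.
\end{proof}

\subsection{Cubes that meet the sphere}
Starting from the smallest cubes define
\[
p(Q)=\eps(Q)+\Bigl(\sum_{Q'\text{ child of }Q}p(Q')^2\Bigr)^{1/2}.
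\]
Among the children of each cube select one with the largest value of \(p\) and call it \emph{heavy}. Call the other children \emph{light}.

\begin{lemma}\label{lem_tree}
\begin{enumerate}
\item We have \(\sum_{P\text{ light}}p(P)\lesssim\|\mu\|\).
\item Let \(Q_1,\ldots,Q_n\subset P\), and let \(\mathcal C\) be the set of cubes \(Q\) with \(Q_i\subset Q\subset P\) for some \(i\). Then \(\sum_{Q\in\mathcal C}\eps(Q)\leq\sqrt n\,p(P)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(a\) be the value of \(p\) at the heavy child of \(Q\), and \(b\) the sum of its values at the light children, with \(a=b=0\) if \(Q\) has no children. Then
\[
p(Q)\leq\eps(Q)+\sqrt{a^2+ab}\leq\eps(Q)+a+b/2 .
\]
Summing over all \(Q\) gives \(\frac12\sum_{P\text{ light}}p(P)\leq\sum_Q\eps(Q)\), and we apply \eqref{eq_epssum}.

(ii) We induct on the size of \(P\). If the child \(P_j\) contains \(n_j\) of the cubes \(Q_i\), then the sum is at most \(\eps(P)+\sum_j\sqrt{n_j}\,p(P_j)\). By the Cauchy-Schwarz inequality this is at most \(\sqrt n\,p(P)\).
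\end{proof}

For a fixed cube \(R\) and \(Q\subset R\) let
\[
E_Q=\{x\in X_R:\overline Q\cap\partial B_x\neq\emptyset\}.
\]

\begin{lemma}\label{lem_spheres}
For every cube \(P\subset R\) we have
\[
\sum_{Q\subset P}w(Q)\Bigl(\frac{|E_Q|}{|R|}\Bigr)^{7/8}\lesssim p(P).
\]
\end{lemma}

\begin{proof}
By scaling assume \(\ell(R)=1\). If \(x\in E_Q\) then \(\bigl||c_Q-x|^2-r(x)^2\bigr|\lesssim\ell(Q)\). So if \(\ell(Q')\leq\ell(Q)\) then on \(E_Q\cap E_{Q'}\) the affine function \(x\mapsto|c_Q-x|^2-|c_{Q'}-x|^2\) has absolute value \(\lesssim\ell(Q)\). Hence
\begin{equation}\label{eq_slab}
|E_Q\cap E_{Q'}|\lesssim\frac{\ell(Q)}{|c_Q-c_{Q'}|}.
\end{equation}
Let \(0<\eta<1\) and \(\mathcal F=\{Q\subset P:|E_Q|>\eta\}\). By \eqref{eq_slab} there is a power of two \(L\) with \(2\leq L\lesssim\eta^{-2}\) such that \(\ell(Q')\leq\ell(Q)\) and \(|c_Q-c_{Q'}|>L\ell(Q)/2\) imply \(|E_Q\cap E_{Q'}|\leq\eta^2/2\).

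Go through \(\mathcal F\) in order of increasing size, and select \(Q\) if \(|c_Q-c_{Q'}|>L\ell(Q)/2\) for all previously selected \(Q'\). Let \(Q_1,\ldots,Q_n\) be the selected cubes and \(S=\sum_i|E_{Q_i}|\geq n\eta\). Then
\[
S^2\leq\int_R\Bigl(\sum_i1_{E_{Q_i}}\Bigr)^2\leq S+n^2\eta^2/2\leq S+S^2/2 .
\]
Thus \(S\leq2\) and \(n\leq2/\eta\).

For every \(Q\in\mathcal F\) there is an \(i\) with \(\ell(Q_i)\leq\ell(Q)\) and \(|c_Q-c_{Q_i}|\leq L\ell(Q)/2\). Let \(Q^*\supset Q_i\) be the dyadic cube with side length \(\min\{L\ell(Q),\ell(P)\}\). It belongs to the set \(\mathcal C\) from Lemma~\ref{lem_tree}, and we have \(Q\subset3Q^*\) and \(\ell(Q)\leq\ell(Q^*)\leq L\ell(Q)\). By the definition of \(\eps\) and Lemma~\ref{lem_tree}(ii),
\[
\sum_{Q\in\mathcal F}w(Q)\leq L^{1/8}\sum_{Q^*\in\mathcal C}\eps(Q^*)\leq L^{1/8}\sqrt n\,p(P)\lesssim\eta^{-3/4}p(P).
\]
We multiply by \(\frac78\eta^{-1/8}\) and integrate over \(0<\eta<1\) to finish the proof.
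\end{proof}

\begin{proposition}\label{prop_V}
There is a Borel map \(z:X\to\R^d\) with \(\int_X|V(x,z(x))|\intd x\lesssim\|\mu\|\).
\end{proposition}

\begin{proof}
Fix \(R\). Let \(R=R_0\supset R_1\supset\ldots\supset R_J\), where \(R_{j+1}\) is the heavy child of \(R_j\) and \(R_J\) has no children. For any cube \(Q\) let \(b(Q)\) be \(w(Q)\) plus the sum of \(p(P)\) over the light children \(P\) of \(Q\). We will define \(z\) on \(X_R\) so that
\begin{equation}\label{eq_onecube}
\int_{X_R}|V(x,z(x))|\intd x\lesssim\eps(R)+\sum_{j=0}^J2^{-j/16}b(R_j).
\end{equation}
For each \(j\), a given cube equals \(R_j\) for at most one \(R\). Moreover \(\sum_Qb(Q)\lesssim\|\mu\|\) by Lemma~\ref{lem_tree}(i). So the proposition follows by summing \eqref{eq_onecube} over \(R\).

The bound \eqref{eq_onecube} is invariant under translations and under dilations that preserve the mass of \(\mu\). We may therefore assume that \(\ell(R)=1\) and \(c_{R_J}=0\). Put \(\tau(x)=r(x)^2-|x|^2\), so that \(r(x)^2-|y-x|^2=\tau(x)+2x\cdot y-|y|^2\). By \eqref{eq_depth} we can apply Lemma~\ref{lem_sign} with \(Y=X_R\), \(D_x=B_x\), \(\sigma=|\sigma_R|\) and \(\eps\) a constant multiple of \(\eps(R)\). This defines \(z\), and by \eqref{eq_sign1} the contribution of \(\sigma_R\) to \eqref{eq_onecube} is \(\lesssim\eps(R)\).

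Now let \(Q\subset R\). If \(x\in X_R\setminus E_Q\) then \(Q\) is contained in \(B_x\) or disjoint from it, and we can use \(\int\nu_Q=0\). Thus for every \(x\in X_R\),
\[
\Bigl|\int_{B_x}(y-z(x))\otimes(y-z(x))\,\nu_Q(y)\intd y\Bigr|\lesssim w(Q)\ell(Q)+w(Q)|c_Q-z(x)|^21_{E_Q}(x).
\]
The first terms on the right sum to at most \(\eps(R)\). It remains to bound
\[
\sum_{Q\subset R}w(Q)\pi(Q),\qquad\text{where }\pi(Q)=\int_{E_Q}|c_Q-z(x)|^2\intd x .
\]
Clearly \(\pi(Q)\lesssim|E_Q|\). If \(Q\subset R_j\) and \(x\in E_Q\) then \(\partial B_x\) contains a point \(y\) with \(|y|\lesssim2^{-j}\), and so \(|\tau(x)|=\bigl||y|^2-2x\cdot y\bigr|\lesssim2^{-j}\). By \eqref{eq_sign2} and \(|c_Q|\lesssim2^{-j}\) we get \(\pi(Q)\lesssim2^{-j/2}\). Combining the two bounds,
\[
\pi(Q)\lesssim2^{-j/16}|E_Q|^{7/8}\qquad\text{for }Q\subset R_j .
\]
Every \(Q\subset R\) equals some \(R_j\) or lies in a light child \(P\) of some \(R_j\). Applying Lemma~\ref{lem_spheres} to these light children proves \eqref{eq_onecube}.
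\end{proof}

\subsection{The harmonic part}
This subsection is needed only for \eqref{eq_hessian}. For bounded \(g\) with compact support let \(Tg=\nabla^2(\Gamma*g)\). We use three classical facts.
\begin{enumerate}
\item \(T\) is of weak type \((1,1)\) and is given by the kernel \(\nabla^2\Gamma\) away from the support of \(g\) \cite[Chapters~II and~III]{Ste70}.
\item Consequently \(\int_R|Tg|^{1/2}\lesssim|R|^{1/2}\|g\|^{1/2}\) for every cube \(R\).
\item If \(h\) is harmonic in a ball \(B\) with center \(x\) then \(|h(x)|^{1/2}\lesssim|B|^{-1}\int_B|h|^{1/2}\) \cite[Section~9, Lemma~2]{FS72}.
\end{enumerate}
Let
\[
G=\sum_Q\frac{\eps(Q)}{|Q|}1_Q ,
\]
so that \(\|G\|_1\lesssim\|\mu\|\) by \eqref{eq_epssum}.

\begin{lemma}\label{lem_cz}
For every cube \(R\) we have \(\int_R|T\nu^R|^{1/2}\lesssim\int_RG^{1/2}\).
\end{lemma}

\begin{proof}
It suffices to show for all \(\lambda>0\) that
\begin{equation}\label{eq_goodlambda}
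|\{y\in R:|T\nu^R(y)|>\lambda\}|\lesssim\frac1\lambda\int_R\min\{G,\lambda\},
\end{equation}
and to integrate against \(\lambda^{-1/2}\intd\lambda\). Call \(Q\subset R\) good if \(\sum_{Q\subset Q'\subset R}\eps(Q')/|Q'|\leq\lambda\), and bad otherwise. On every bad cube \(G>\lambda\), so \eqref{eq_goodlambda} is trivial if \(R\) is bad. Assume that \(R\) is good and let \(\mathcal P\) be the set of maximal bad cubes. Then
\begin{equation}\label{eq_stopping}
\sum_{Q\text{ good}}\eps(Q)\leq\int_R\min\{G,\lambda\},\qquad\sum_{P\in\mathcal P}|P|\leq\frac1\lambda\int_R\min\{G,\lambda\}.
\end{equation}
We have \(\nu^R=\sum_{Q\text{ good}}\nu_Q+\sum_{P\in\mathcal P}\nu^P\). The first sum is handled by the weak type bound, \(w\leq\eps\) and \eqref{eq_stopping}. For \(P\in\mathcal P\) with parent \(\hat P\), the mean zero property of the \(\nu_Q\) and \(|\nabla^3\Gamma(y)|\lesssim|y|^{-d-1}\) give
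\[
\int_{\R^d\setminus3P}|T\nu^P|\lesssim\sum_{Q\subset P}\frac{\ell(Q)}{\ell(P)}w(Q)\leq2\eps(\hat P).
\]
The cube \(\hat P\) is good and has \(2^d\) children. Now \eqref{eq_goodlambda} follows from \eqref{eq_stopping} by discarding \(\bigcup_{P\in\mathcal P}3P\) and applying Chebyshev's inequality.
\end{proof}

\begin{proposition}\label{prop_harmonic}
We have \(\int_X|\varphi_{r(x)}*\nabla^2f(x)|\intd x\lesssim\|\nabla^2f\|\).
\end{proposition}

\begin{proof}
Let \(x\in X_R\), \(r=r(x)\) and \(B'=B(x,r/2)\). By \eqref{eq_depth} we have \(\|\sigma_R1_{B'}\|\lesssim\eps(R)\). The function \(g=\nu^R+\sigma_R1_{B'}\) agrees with \(\Delta f\) on \(B'\), so the entries of \(h=\nabla^2f-Tg\) are harmonic in \(B'\). By the mean value property
\[
\varphi_r*\nabla^2f(x)=h(x)+\nabla^2(\Gamma*\varphi_r)*g(x).
\]
The kernel \(\nabla^2(\Gamma*\varphi_r)\) has size \(\lesssim r^{-d}\) and Lipschitz constant \(\lesssim r^{-d-1}\). By \eqref{eq_lip} the last term is therefore \(\lesssim\eps(R)/|R|\). By facts (ii) and (iii) and Lemma~\ref{lem_cz},
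\[
|h(x)|^{1/2}\lesssim\frac1{|R|}\int_R\bigl(|\nabla^2f|^{1/2}+G^{1/2}\bigr)+\Bigl(\frac{\eps(R)}{|R|}\Bigr)^{1/2}.
\]
Since \(\eps(R)/|R|\leq G\) on \(R\), and \(x\in R\), we conclude that
\[
|\varphi_r*\nabla^2f(x)|\lesssim\Bigl(\Mc\bigl(|\nabla^2f|^{1/2}+G^{1/2}\bigr)(x)\Bigr)^2 .
\]
The result follows from the boundedness of \(\Mc\) on \(L^2\) and \(\|G\|_1\lesssim\|\nabla^2f\|\).
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm_smooth}
We have \(\|\Delta v\|\lesssim\|\Delta f\|\) and \(\|\nabla^2v\|\lesssim\|\nabla^2f\|\).
\end{theorem}

\begin{proof}
Let \(N_1\geq0\) be the negative part of the trace of \(H\), and \(N_2\geq0\) the negative part of its smallest eigenvalue. Lemma~\ref{lem_pointwise} and Propositions~\ref{prop_K}, \ref{prop_V} and~\ref{prop_harmonic} give
\[
\int_XN_1\lesssim\|\Delta f\|,\qquad\int_XN_2\lesssim\|\nabla^2f\| .
\]
By monotone convergence the same holds with \(\{1/\rho<r(x)<\rho\}\) in place of \(X\). If \(r(x)=s\in\{1/\rho,\rho\}\) then \(A_sf\) touches \(v\) from below at \(x\). Hence \(H\geq A_s\nabla^2f\) almost everywhere on \(\{r(x)=s\}\). As \(A_s\) is a contraction on \(L^1\), we obtain
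\[
\|N_1\|_1\lesssim\|\Delta f\|,\qquad\|N_2\|_1\lesssim\|\nabla^2f\| .
\]

By \eqref{eq_ur} we have \(\|v-f\|_1\leq\int_0^\rho\|\partial_ru(\cdot,r)\|_1\intd r<\infty\). Let \(\chi\in C_c^\infty\) with \(0\leq\chi\leq1\) equal \(1\) near the origin, and put \(\chi_L=\chi(\cdot/L)\). The measure \(\Delta v+N_1\) is nonnegative, and
\[
\int\chi_L\intd(\Delta v+N_1)=\int\chi_L(\Delta f+N_1)+\int(v-f)\Delta\chi_L .
\]
The last integral tends to zero as \(L\to\infty\). Thus \(\|\Delta v\|\leq\|\Delta f\|+2\|N_1\|_1\lesssim\|\Delta f\|\). Finally, the measure \(\nabla^2v+N_2I\) is positive semidefinite, so its total variation is at most the mass of its trace. This gives \(\|\nabla^2v\|\lesssim\|\Delta v\|+\|N_2\|_1\lesssim\|\nabla^2f\|\).
\end{proof}

\section{Approximation}\label{sec_approx}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For both inequalities we may assume \(\|\Delta f\|<\infty\). Write \(\Mc_\rho f=\sup_{1/\rho\leq r\leq\rho}A_rf\). The smooth functions \(f_\delta=f*\varphi_\delta\) satisfy \(\|\Delta f_\delta\|\leq\|\Delta f\|\) and \(\|\nabla^2f_\delta\|\leq\|\nabla^2f\|\). Moreover
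\[
|\Mc_\rho f_\delta(x)-\Mc_\rho f(x)|\lesssim\rho^d\int_{B(x,\rho)}|f_\delta-f| ,
\]
which tends to zero locally uniformly as \(\delta\to0\). Total variation is lower semicontinuous under convergence of distributions. So by Theorem~\ref{thm_smooth} the bounds \eqref{eq_laplace} and \eqref{eq_hessian} hold for \(\Mc_\rho f\), uniformly in \(\rho\). As \(\rho\to\infty\) the continuous functions \(\Mc_\rho f\) increase to \(\Mc f\in L^1_\loc\), and hence converge to it in \(L^1_\loc\). Lower semicontinuity finishes the proof.
\end{proof}

\section{Proofs for the uncentered operator}\label{sec_uncentered}

Let \(f\) be as in Theorem~\ref{thm_general} with \(\var(f')<\infty\). Let \(\nu\geq0\) be the negative part of the measure \(f''\), and let \(\Phi_\theta(x)\) be the expression under the supremum in \eqref{eq_restricted}. On \((0,\infty)\) we have, in the sense of distributions,
\begin{equation}\label{eq_dilation}
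\Phi_\theta''(x)=\frac1{(1+\theta)x^3}\int_{[-\theta x,x]}t^2\intd f''(t)\geq-\frac1{(1+\theta)x^3}\int_{[-\theta x,x]}t^2\intd\nu(t).
\end{equation}
For smooth \(f\) this follows by differentiating under the integral, and in general by mollification.

Suppose that \(N\geq0\) is integrable and \(\Phi_\theta''\geq-N\) on \((0,\infty)\) for all \(0\leq\theta\leq c\). Adding a second primitive of \(N\) makes all \(\Phi_\theta\) convex, and hence also their supremum. Thus \((\M f)''\geq-N\) on \((0,\infty)\). The same reasoning applies on \((-\infty,0)\). Since \(\M f\) is Lipschitz, \((\M f)''\) is then a finite measure on \(\R\), and
\begin{equation}\label{eq_varsplit}
\var((\M f)')=2\|(\M f)''_-\|+(\M f)''(\R).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm_general}]
If \(-\theta x\leq t<0\) then \((1+\theta)x\geq|t|\). By \eqref{eq_dilation} we can take
\[
N(x)=\int_{(0,x]}\frac{t^2}{x^3}\intd\nu(t)+\int_{[-cx,0)}\frac{|t|}{x^2}\intd\nu(t),
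\]
which satisfies \(\int_0^\infty N=\frac12\nu((0,\infty))+c\,\nu((-\infty,0))\). The negative half-line is symmetric. Since \(\M f\geq f\) with equality at \(0\), we have \((\M f)''(\{0\})\geq f''(\{0\})\). Altogether \(\|(\M f)''_-\|\leq(c+1)\|\nu\|\). Like \(f\), the function \(\M f\) is nondecreasing on \((-\infty,0)\) and nonincreasing on \((0,\infty)\), so \((\M f)''(\R)\leq0\). Now apply \eqref{eq_varsplit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_radial}]
We may assume \(\var(f')<\infty\). As observed in \cite{Wei24}, \eqref{eq_restricted} holds with \(c=1\), because \(f\geq f(x)\) on \([-|x|,|x|]\) and \(f\leq f(x)\) elsewhere. For \(0<t\leq x\) and \(0\leq\theta\leq1\) we have
\[
\frac{1+1_{\{t\leq\theta x\}}}{(1+\theta)x}\leq\frac2{x+t}.
\]
Since \(\nu\) is even, by \eqref{eq_dilation} we can take
\[
N(x)=\int_{(0,x]}\frac{2t^2}{x^2(x+t)}\intd\nu(t).
\]
Then \(\int_0^\infty N=\gamma\,\nu((0,\infty))\), where \(\gamma=2-2\log2\).

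For the function \(-|x|\) formula \eqref{eq_restricted} gives the maximal function \(-\kappa|x|\), where
\[
\kappa=\min_{0\leq\theta\leq1}\frac{1+\theta^2}{2(1+\theta)}=\sqrt2-1<\gamma .
\]
Let \(\beta=-\lim_{x\to\infty}f'(x)\geq0\). The functions \((f(sx)-f(0))/s\) converge locally uniformly to \(-\frac12\nu(\{0\})|x|\) as \(s\to0\) and to \(-\beta|x|\) as \(s\to\infty\). By \eqref{eq_restricted} their maximal functions converge to \(\kappa\) times these limits. Hence
\[
(\M f)''(\{0\})=-\kappa\,\nu(\{0\}),\qquad(\M f)''(\R)=-2\kappa\beta .
\]
In particular \(\|(\M f)''_-\|\leq\gamma\|\nu\|\). From \eqref{eq_varsplit} and \(\var(f')=2\|\nu\|-2\beta\) we obtain
\[
\var((\M f)')\leq2\gamma\|\nu\|-2\kappa\beta=\gamma\var(f')+2(\gamma-\kappa)\beta .
\]
We always have \(2\beta\leq\var(f')\), which gives the constant \(2\gamma-\kappa=5-\sqrt2-4\log2\). If \(f\) is bounded then \(\beta=0\), which gives the constant \(\gamma\).
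\end{proof}

\section{Counterexamples}\label{sec_counter}

The first example uses the mechanism from \cite[Section~4]{Wei24}: a small change of slope on the flat side of an asymmetric peak causes a much larger change of \((\M f)'\) on the steep side.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm_general}]
Let \(c>4\), \(n\in\mathbb N\) and \(L>2\). For \(k=0,\ldots,n\) let \(a_k=c^{-2}\) if \(k\) is even and \(a_k=4c^{-2}\) if \(k\) is odd. Define a continuous \(f\) by \(f(x)=-x\) for \(x\geq0\) and \(f'=a_k\) on \((-L^{2k+2},-L^{2k})\), with \(f'=a_0\) on \((-1,0)\) and \(f'=a_n\) on \((-\infty,-L^{2n+2})\). Then \(\var(f')\leq2+3nc^{-2}\).

For \(x>0\) the maximizing interval has the form \([-y,x]\) with \(y>0\), and the average of \(f\) over it equals \(f(-y)\). Therefore
\[
\frac{y^2}{2c^2}\leq\int_{-y}^0\bigl(f-f(-y)\bigr)=\int_0^x\bigl(f(-y)-f\bigr)\leq\frac{x^2}2,
\]
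that is, \(y\leq cx\). For \(x<0\) the same argument shows that the interval extends at most \(2|x|/c\) beyond the origin. So \eqref{eq_restricted} holds.

As \(L\to\infty\), the functions \(f(L^{2k+1}x)/L^{2k+1}\) converge locally uniformly to \(\min\{a_kx,-x\}\). For \(x>0\) the maximal function of this limit is \(-m(a_k)x\), where
\[
m(a)=\min_{\theta\geq0}\frac{1+a\theta^2}{2(1+\theta)}=\sqrt{a^2+a}-a\in[\sqrt a-a,\sqrt a].
\]
The minimum is attained at some \(\theta\leq c\). By \eqref{eq_restricted} the average of \((\M f)'\) over \((L^{2k+1},2L^{2k+1})\) thus tends to \(-m(a_k)\). Hence
\[
\liminf_{L\to\infty}\var((\M f)')\geq n\bigl(m(4c^{-2})-m(c^{-2})\bigr)\geq n(c-4)c^{-2},
\]
and we let \(n\to\infty\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_corner}]
Let \(f\) be smooth, even and nonincreasing on \((0,\infty)\), with \(f=1\) on \([1,20]\), \(f=0\) on \([21,\infty)\) and \(\int_0^1(f-1)=3\). For each operator we find a point at which two smooth functions with different slopes touch the maximal function from below.

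There is an \(x_0>21\) with \(\int_{-1}^{x_0}(f-1)=0\). On every interval containing \(x_0\) the integral of \(f-1\) is at most zero, so \(\M f(x_0)=1\). For \(a=-1\) and for \(a=-20\) the function \(x\mapsto(x-a)^{-1}\int_a^xf\) touches \(\M f\) from below at \(x_0\), with slope \(-1/(x_0-a)\). These two slopes differ.

For \(\Mc\) consider the continuous function \(g(x)=\max_{r\geq x-1}A_rf(x)\) on \([11,19]\). We have \(g(11)>1\) because \(\int_0^{22}(f-1)\geq3-2\). We have \(g(19)<1\) because all intervals in question contain \([21,37]\), while \(\int(f-1)_+=6\). So there are \(x_1\in(11,19)\) and \(r\geq x_1-1\) with \(g(x_1)=A_rf(x_1)=1\). Intervals around \(x_1\) with radius less than \(x_1-1\) lie in \(\{f\leq1\}\). Hence \(\Mc f(x_1)=1\), and both \(f\) and \(A_rf\) touch \(\Mc f\) from below at \(x_1\). Now \(f(x_1+r)=0\) since \(x_1+r\geq21\). Also \(x_1-r\geq-20\), since otherwise the interval would contain \([21,42]\) and have average less than \(1\). Thus
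\[
(A_rf)'(x_1)=-\frac{f(x_1-r)}{2r}<0=f'(x_1).\qedhere
\]
\end{proof}

\end{document}
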